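\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title[Minimal genus of alternating covers]
{On the minimal genus of alternating covers of the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, and let $g_p(A_n)$ be the least genus of a
connected Galois cover of the projective line in characteristic $p$ that has
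group $A_n$ and is branched only at infinity. We prove that
\[
 g_p(A_n)\sim\frac{(p-1)(p+2)}{8p}\,(n-1)!\,\log_p n
\]
as $n\to\infty$ in an explicit set of density one. This solves the minimal
genus problem asymptotically for almost all alternating groups. The
logarithm comes from the base-$p$ digits of $n$. Exceptions do occur:
$g_p(A_n)$ has order of magnitude $(n-1)!$ for infinitely many $n$.

The upper bound uses explicit rational functions whose wild slopes equal $1$
at every pole but one. The lower bound holds for arbitrary inertia groups
and rests on an inequality between the different and the last ramification
jump.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and put $k:=\overline{\F}_p$. A \emph{$G$-cover of
the affine line} is a Galois cover $X\to\PP^1_k$ of smooth connected
projective curves, with group $G$, branched only at infinity. As conjectured
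by Abhyankar \cite{Ab57} and proved by Raynaud \cite{Ray}, such a cover exists
exactly when $G$ is generated by its $p$-subgroups. For these groups set
\[
 g_p(G):=\min\{g(X): X\to\PP^1_k\text{ is a $G$-cover of the affine line}\}.
\]
By specialization, every algebraically closed field of characteristic $p$
gives the same number.

The determination of $g_p(G)$ is the \emph{minimal genus problem}; see
\cite{GHIOPS}, and \cite{HOPS} for the surrounding questions. Gruendken,
Hall-Seelig, Im, Ozman, Pries and Stevenson \cite{GHIOPS} solved it for
semidirect products $(\Z/\ell)^b\rtimes\Z/p$. For alternating groups,
Abhyankar \cite{Ab92,Ab93} gave explicit equations, and Muskat and Pries
\cite{MP} studied the inertia groups and ramification jumps for $n<2p$. In
both \cite{GHIOPS} and \cite{MP} the Sylow $p$-subgroup has order $p$, so
there is a single wild jump. When $p$ is fixed and $n$ grows, the inertia
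group of an $A_n$-cover can have a long nonabelian filtration. To our
knowledge, the order of magnitude of $g_p(A_n)$ was not known in this range.

Write $\Lambda:=\log_p n$. Let $\cN$ be the set of $n$ whose base-$p$
expansion has the following two properties: each digit $0,\ldots,p-1$ occurs
a number of times within $\Lambda^{2/3}$ of $\Lambda/p$, and every run of
zeros is shorter than $\Lambda^{1/2}$. By Chebyshev's inequality and a union
bound, $\cN$ has natural density one.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. As $n\to\infty$ in $\cN$,
\[
 g_p(A_n)=\Bigl(\frac{(p-1)(p+2)}{8p}+o(1)\Bigr)(n-1)!\,\log_p n.
\]
\end{theorem}

For the remaining degrees we have two-sided bounds. Denote by $s_p(n)$ the
sum of the base-$p$ digits of $n$, and by $n_p$ the largest power of $p$
dividing $n$. Throughout the paper, $r$ is the least prime with
$r\equiv1\pmod{p(p-1)}$.

\begin{theorem}\label{thm:all}
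There is a constant $C_p$ such that, for every sufficiently large $n$,
\[
 \frac{(n-1)!}{8n_p}<g_p(A_n)\le C_p\,s_p(n-r)\,(n-1)!.
\]
\end{theorem}

Thus $g_p(A_n)=O((n-1)!\log n)$ for all large $n$, and
$g_p(A_n)=\Theta((n-1)!)$ for $n=p^j+r$. In particular, the formula of
Theorem~\ref{thm:main} does not extend to all $n$. By comparison, in
characteristic zero the least genus of a curve with a faithful action of $A_n$
is $1+n!/168$ for all large $n$, by a theorem of Conder \cite{Conder}.

The constant has a simple origin. The inertia group splits the $n$ letters
into orbits of sizes $mp^j$ with $p\nmid m$. In a cover of small genus, an
orbit that is not too large contributes at least about $(m+1)(n-1)!/4$ to the
genus. The cheapest splitting is given by the base-$p$ expansion of $n$, and
\begin{equation}\label{eq:gamma}
 \gamma_p:=\frac1p\sum_{m=1}^{p-1}(m+1)=\frac{(p-1)(p+2)}{2p}
\end{equation}
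is the average cost of a digit.

Sections~\ref{sec:construction} and~\ref{sec:upper} construct covers
attaining this cost. As in Abhyankar's work, we write down a rational
function and identify its monodromy group from elements of inertia. For the
lower bound one must show that the last ramification jump is very close to
$1$. The genus alone does not visibly give this, because the last
ramification groups might be small. We treat this point in
Section~\ref{sec:jump}, using the conductor formula of Bushnell, Henniart and
Kutzko \cite{BHK}, and finish the proofs in Section~\ref{sec:lower}. Implied
constants depend only on $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Swan conductors}

We refer to \cite[Chapters IV and VI]{Serre}. Let $I$ be the group of a
finite Galois extension of $K:=k((1/x))$. Let $P$ be its Sylow $p$-subgroup
and $I^u$ its filtration in the upper numbering. The Swan conductor of a
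complex representation $V$ is the integer
\[
 \Sw(V)=\int_0^\infty\bigl(\dim V-\dim V^{I^u}\bigr)\,du.
\]
The \emph{wild slopes} of $V$ are the numbers $u>0$ at which $V^{I^u}$ jumps.
Put $\varsigma(V):=\Sw(V)/\dim V$. For the regular representation this is
\[
 \sigma(I):=\int_0^\infty\Bigl(1-\frac1{|I^u|}\Bigr)du.
\]
If the character of $V$ is real and nonnegative, then
$\dim V^{I^u}\ge\dim V/|I^u|$, and hence
\begin{equation}\label{eq:nonneg}
 \varsigma(V)\le\sigma(I).
\end{equation}

We use the same terms for a transitive $I$-set $O$, through its permutation
representation. Let $\orb_u(O)$ be the number of $I^u$-orbits in $O$. Let
$m_O$ be the number of $P$-orbits, which is the prime-to-$p$ part of $|O|$.
Then
\[
 \Sw(O)=\int_0^\infty\bigl(|O|-\orb_u(O)\bigr)\,du.
\]
The extension $k((t))/K$ corresponding to $O$ has different exponent
$|O|-1+\Sw(O)$, so
\begin{equation}\label{eq:dx}
 \operatorname{ord}_t(dx/dt)=\Sw(O)-|O|-1.
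\end{equation}
The order of a derivative is never $-1$ modulo $p$. In particular,
\begin{equation}\label{eq:neq}
 \Sw(O)\ne|O|.
\end{equation}
If $C$ is a complement of $P$ in $I$, then $P$ acts freely on $I/C$. Thus
$|P|\sigma(I)=\Sw(I/C)$, and
\begin{equation}\label{eq:Zp}
 \sigma(I)\in\Z[1/p].
\end{equation}

\subsection{Alternating covers}\label{sec:covers}

Let $X\to\PP^1$ be an $A_n$-cover of the affine line, with $n\ge8$. Then
$g(X)\ge2$, since $A_n$ is neither solvable nor a subgroup of
$\operatorname{PGL}_2(k)$. Let $I$ be an inertia group and
$\sigma:=\sigma(I)$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:chi}
 g(X)-1=\frac{n!}{4}\,\chi,\qquad \chi:=\sigma-1-\frac1{|I|}.
\end{equation}
As $|I|\chi$ is a positive integer,
\begin{equation}\label{eq:chi2}
 1/|I|\le\chi\qquad\text{and}\qquad 0<\sigma-1\le2\chi.
\end{equation}
Let $g_1$ be the genus of $X/A_{n-1}$, and let $O$ run over the orbits of $I$
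on the $n$ letters. For the cover $X/A_{n-1}\to\PP^1$ we get
\begin{equation}\label{eq:RH}
 2g_1-2=\sum_O\bigl(\Sw(O)-|O|-1\bigr).
\end{equation}
This formula holds for every connected cover unramified over the affine line.
Define the \emph{defect}
\[
 \delta(O):=|O|\sigma-\Sw(O)
 =\int_0^\infty\Bigl(\orb_u(O)-\frac{|O|}{|I^u|}\Bigr)du.
\]
The integrand is nonnegative. Combining \eqref{eq:chi} and \eqref{eq:RH}
yields
\begin{equation}\label{eq:budget}
 n\chi+2=2g_1+\sum_O\Bigl(1-\frac{|O|}{|I|}\Bigr)+\sum_O\delta(O),
\end{equation}
in which every term on the right is nonnegative.

\subsection{Conductors of pairs}

We need the following consequence of \cite[Theorem~6.5]{BHK}.

\begin{proposition}\label{prop:BHK}
Let $F$ be a local field of characteristic $p$ with finite residue field. Let
$\rho$ be an irreducible representation of its Weil group, with
$\varsigma(\rho)>0$. There is a positive integer $d$ such that
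$d\,\varsigma(\rho)\in\Z$ and
\[
 \varsigma(\rho\otimes\rho^\vee)\ge\Bigl(1-\frac1d\Bigr)\varsigma(\rho).
\]
If no twist of $\rho$ by a character has smaller slope, then one can take
$d\ge2$.
\end{proposition}

\begin{proof}
The local Langlands correspondence \cite{LRS} preserves conductors of pairs,
so we pass to the cuspidal representation attached to $\rho$. We use the
conductor formula in the form given in \cite[\S4]{BH}. It provides a
continuous, convex, piecewise linear function $\Phi$ on
$[0,\varsigma(\rho)]$, the structure function, with
\[
 \Phi(0)=\varsigma(\rho\otimes\rho^\vee),\qquad
 \Phi(\varsigma(\rho))=\varsigma(\rho).
\]
Its slopes are the numbers $1/[F[\gamma]:F]$, where $\gamma$ runs over the
successive approximations to the element defining the simple stratum. Let
$1/d$ be the last slope. Convexity gives the inequality. The corresponding
$\gamma$ has degree $d$ and valuation $-\varsigma(\rho)$, so
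$d\,\varsigma(\rho)\in\Z$. If $d=1$, then $\gamma\in F$, and twisting by a
suitable character of $F^\times$ lowers the slope.
\end{proof}

\subsection{Digits}

\begin{lemma}\label{lem:digits}
\leavevmode
\begin{enumerate}
\item If $s_p(a)\le N\le a$ and $N\equiv a\pmod{p-1}$, then $a$ is a sum of
exactly $N$ powers of $p$.
\item Let $a_0,a_1,\ldots$ be the base-$p$ digits of $n$. If
$n\equiv\sum_i m_ip^{j_i}\pmod{p^J}$, with $m_i\ge1$ and $0\le j_i<J$, then
\[
 \sum_i(m_i+1)\ge\sum_{j<J,\ a_j\ne0}(a_j+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start from the base-$p$ expansion and repeatedly replace a term $p^j$
by $p$ terms $p^{j-1}$. For (2), the left side does not increase when we merge
terms with the same exponent or discard a multiple of $p^J$. Nor does it
increase when we replace $(a+pc)p^j$, with $c\ge1$, by $ap^j+cp^{j+1}$. These
operations lead to the base-$p$ expansion of $n$ modulo $p^J$.
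\end{proof}

\section{A family of rational functions}\label{sec:construction}

We begin with a criterion for a pole to have a single wild slope. It is an
instance of the ramification polygon method; compare Greve and Pauli
\cite{GP}.

\begin{lemma}\label{lem:one-slope}
Let $x=f(t)\in k((t))$ have a pole of order $N=mQ$, where $p\nmid m$ and $Q>1$
is a power of $p$. Let $E$ be the least exponent prime to $p$ occurring in
$f$, and put $\ell:=(N+E)/(Q-1)$. Assume that every exponent $i\ne0$
occurring in $f$ satisfies
\begin{equation}\label{eq:polygon}
 i+i_p\,\ell\ge E+\ell.
\end{equation}
Let $I$ be the group of a finite Galois extension of $K$ containing $t$, and
let $O$ be the set of conjugates of $t$.
\begin{enumerate}
\item The only wild slope of $O$ is $\ell/m$.
\item If $r$ divides neither $m$ nor the denominator of $\ell$, then every
element of $I$ of $r$-power order acts trivially on $O$.
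\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the valuation by $v(t)=1$. The conjugates in the $P$-orbit of $t$
have the form $t(1+\epsilon)$, where $v(\epsilon)>0$ and
\[
 0=f(t(1+\epsilon))-f(t)=\sum_{a\ge1}c_a\epsilon^a.
\]
The monomial $t^i$ contributes to $c_a$ only if $i_p\mid a$. Hence
$v(c_a)\ge E+\ell-a\ell$ by \eqref{eq:polygon}, and equality holds for $a=1$
and $a=Q$. Moreover, $v(c_a)\ge-N=v(c_Q)$ for all $a$. Let $\epsilon\ne0$.
If $v(\epsilon)>\ell$, the term $a=1$ has strictly smallest valuation. If
$v(\epsilon)<\ell$, the term $a=Q$ does. So $v(\epsilon)=\ell$, and any two
distinct points $t',t''$ of a $P$-orbit satisfy $v(t'-t'')=1+\ell$.

Let $H$ be the stabilizer of $t$, and let $i_I$ be the usual order function of
the lower filtration. Then
\[
 v(gt-t)=\frac1{|H|}\sum_{h\in H}i_I(gh),
\]
and this is a strictly increasing function of $\max_{h\in H}i_I(gh)$. See
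\cite[Chapter IV, Proposition~3 and Lemma~4]{Serre}; the proofs do not use
normality of $H$. Consequently each $I^u$ with $u>0$ acts either trivially or
transitively on the $P$-orbit of $t$. Thus $O$ has one wild slope, of
multiplicity $N-m$. Since $\Sw(O)=N+E$ by \eqref{eq:dx}, assertion (1)
follows.

Let $g$ have $r$-power order. The group $I$ permutes the $P$-orbits through a
cyclic group of order $m$, so $g$ preserves each of them. It has a fixed point
in each, since $r\ne p$. After conjugating, we may assume that $gt=t$, and it
suffices to show that $g$ fixes each $t(1+\epsilon)$ as above. Let $b$ be the
denominator of $\ell$. Then $\epsilon^b/t^{b\ell}$ is a unit, so the residue
of $g\epsilon/\epsilon$ is a $b$-th root of unity. This residue also has
$r$-power order, and therefore equals $1$. Thus
$v(g\epsilon-\epsilon)>\ell$, which forces $g\epsilon=\epsilon$.
\end{proof}

Let $\cM$ be either $\{1\}$ or $\{1,\ldots,p-1\}$, and put
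\[
 \mu:=\sum_{m\in\cM}m,\qquad \kappa:=\sum_{m\in\cM}(m+1)\le2\mu.
\]
Let $D$ be a positive multiple of $p$, and set
\[
 z:=y^D+y,\qquad E:=\kappa D+r-2.
\]
Note that $p\nmid E$. For each $m\in\cM$ the equation $z=m$ has $D$ distinct
roots. For such a root $c$ write $m_c:=m$. Fix a root $c_0$ of $z=1$, and let
$S$ be the set of all the other roots, for all $m\in\cM$.

\begin{proposition}\label{prop:construction}
Let $m_0\ge1$, and let $Q_0$ and $Q_c$ \textup{(}$c\in S$\textup{)} be powers
of $p$. Assume that:
\begin{enumerate}
\item[(a)] $m_0\mid D$ and $D\ge3(p^2+1)+r$;
\item[(b)] $\gcd(m_0,pr(r-2))=1$, $r\nmid Q_0-1$ and $(E+m_0)^2<Q_0$;
\item[(c)] no $Q_c$ equals $p$, and for each $m\in\cM$ at most $p^2$ points
$c\in S$ have $m_c=m$ and $Q_c=1$.
\end{enumerate}
Put $n:=m_0Q_0+r+\sum_{c\in S}m_cQ_c$. Then there is an $A_n$-cover of the
affine line with
\[
 \chi<\frac{E+m_0}{m_0(Q_0-1)}.
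\]
\end{proposition}

\begin{proof}
\emph{The function.} Put
\[
 h:=(y-c_0)^{1-r}\prod_{m\in\cM}(z-m)^{-m}.
\]
The first factor is a $p$-th power. Also $dz=dy$ and
$\sum_{m=1}^{p-1}m/(z-m)=-1/(z^{p-1}-1)$. For both choices of $\cM$ we get
\begin{equation}\label{eq:dh}
 dh=\pm(y-c_0)^{1-r}\prod_{m\in\cM}(z-m)^{-m-1}\,dy.
\end{equation}
With $t=1/y$, this form has order $E-1$ at infinity. Hence there is
$h_1\in tk[t]$ such that $h-h_1^p$ has order exactly $E$ there.

Let $S':=\{c\in S:Q_c>1\}$ and $T:=\sum_{c\in S'}m_c$. By (a) and (c),
\[
 pT\ge3\mu(D-1-p^2)\ge2\mu D+r>E.
\]
Consider
\[
 w:=\sum_{c\in S'}(y-c)^{-m_cQ_c/p}
    +\frac{A(y)}{\prod_{c\in S'}(y-c)^{m_c}},\qquad \deg A<T.
\]
The coefficients of $t,\ldots,t^T$ in the last fraction can be prescribed
freely. Choose $A$ so that $w+h_1$ vanishes to order greater than $T$ at
infinity, and define
\[
 f:=y^{m_0Q_0}+h+w^p.
\]
The poles of $f$ are $\infty$, $c_0$ and the points $c\in S$, of orders
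$m_0Q_0$, $r$ and $m_cQ_c$. So $f$ has degree $n$. Since $df=dh$, formula
\eqref{eq:dh} shows that $x=f(y)$ is unramified over the affine line. Let
$G\le S_n$ be its monodromy group and $I$ an inertia group.

\emph{The slopes.} At $c\in S'$ take $t=y-c$. The least exponent prime to $p$
in $f$ is $-m_c$, so $\ell=m_c$ in Lemma~\ref{lem:one-slope}. Apart from
$-m_cQ_c$, each exponent is either at least $-m_c$, or a multiple of $p$ that
is at least $-pm_c$. Thus \eqref{eq:polygon} holds, and the only wild slope
at $c$ is $1$.

At infinity, $f-t^{-m_0Q_0}=(h-h_1^p)+(h_1+w)^p$ has order exactly $E$. The
lemma applies with
\begin{equation}\label{eq:ell}
 \ell=m_0+\frac{E+m_0}{Q_0-1},
\end{equation}
and the only wild slope is $U:=\ell/m_0>1$. The remaining poles are tame.
Hence $U$ is the last jump of $I$, and $\sigma(I)<U$. The required bound
follows from \eqref{eq:chi} once we know that $G=A_n$.

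\emph{Primitivity.} By L\"uroth's theorem it suffices to consider a
decomposition $f=f_1\circ f_2$ with $\deg f_1>1$, and to show that
$b:=\deg f_2$ equals $1$. The map $f_1$ is unramified over the affine line.
A wild slope of $f_1$ at a pole is a wild slope of $f$ at every point above
that pole. So the poles of $f_1$ other than $\xi:=f_2(\infty)$ have slopes at
most $1$.

Suppose that $\xi$ is tame. Then every pole of $f_1$ has
$\Sw(O)\le|O|-1$. By \eqref{eq:RH} there is only one pole, and it has
$\Sw(O)=\deg f_1-1>0$, a contradiction. Therefore $\xi$ has wild slope $U$,
and $\infty$ is the only point above it.

Write the order of the pole $\xi$ as $m_1Q_1$, with $p\nmid m_1$ and $Q_1>1$ a
power of $p$. Put $Q_2:=Q_0/Q_1$, so that $b=(m_0/m_1)Q_2$. The Swan
conductor at $\xi$ is the integer $s_1:=Um_1(Q_1-1)$. Hence
$\ell(Q_1-1)=(m_0/m_1)s_1$ is an integer, and so is
\[
 \ell(Q_2-1)=\ell(Q_0-1)-Q_2\,\ell(Q_1-1).
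\]
By \eqref{eq:ell}, $Q_0-1$ divides $(E+m_0)(Q_i-1)$ for $i=1,2$. If $Q_2>1$,
then by (b) the smaller of these two numbers lies strictly between $0$ and
$Q_0-1$, which is impossible. So $Q_2=1$ and $b\mid m_0$. Now
$bs_1=\ell(Q_0-1)=m_0Q_0+E$ gives $b\mid E$. Since
$\gcd(m_0,E)=\gcd(m_0,r-2)=1$, we conclude that $b=1$.

\emph{The group.} The inertia group acts on the orbit belonging to $c_0$
through a cyclic group of order $r$. Lift a generator to an element of $I$ of
$r$-power order. It acts trivially on the other tame orbits, whose sizes are
less than $r$. It acts trivially on the wild orbits by (b) and
Lemma~\ref{lem:one-slope}(2). It is therefore an $r$-cycle, and $r\le n-3$.
Jordan's theorem \cite[Theorem~13.9]{Wielandt} gives $G\supseteq A_n$. As $p$
is odd, the affine line has no connected unramified double cover, so $G=A_n$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

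\begin{theorem}\label{thm:upper}
For every large $n$ there is an $A_n$-cover of the affine line with
$n\chi=O(s_p(n-r))$. For $n\in\cN$ there is one with
$n\chi\le(\gamma_p+o(1))\Lambda$.
\end{theorem}

\begin{proof}
Put $R:=p(p-1)r(r-2)$. For the first assertion take $\cM=\{1\}$ and $B:=2R$.
For the second take $\cM=\{1,\ldots,p-1\}$ and $B:=\Lambda^{1/2}$.

Two consecutive powers $Q_0$ of $p$ satisfy $B\le n/Q_0<p^2B$. Since
$r\nmid p-1$, we can choose one with $r\nmid Q_0-1$. Let $m_0$ be the largest
integer such that
\[
 m_0\le\frac n{Q_0}-1,\qquad
 m_0\equiv1\pmod{pr(r-2)},\qquad m_0\equiv n\pmod{p-1}.
\]
The two moduli are coprime, so $m_0=n/Q_0+O(1)$ and $m_0\ge n/(3Q_0)$. The
number $n':=n-m_0Q_0-r$ satisfies
\[
 Q_0-r\le n'\le(R+1)Q_0,\qquad n'\equiv-1\pmod{p-1}.
\]

We next write $n'=\sum_{m\in\cM}m\,\nu_m$, with $\nu_1\equiv-1$ and
$\nu_m\equiv0$ modulo $p-1$ for $m\ge2$. In the first case take $\nu_1:=n'$.
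Then $s_p(\nu_1)\le s_p(n-r)+O(1)$.

In the second case the expansions of $n$ and $n'$ differ in
$O(\Lambda^{1/2})$ places, because $n$ has no long run of zeros. Start with
$\nu_m:=\sum p^j$, the sum being over the positions $j$ where $n'$ has digit
$m$. For each $m\ge2$, remove at most $p-2$ terms $p^j$ from $\nu_m$ to make
it divisible by $p-1$, and add the corresponding numbers $mp^j$ to $\nu_1$.
The congruence for $\nu_1$ is then automatic. We have
$s_p(\nu_m)\le(1+o(1))\Lambda/p$ for all $m$.

In both cases each $\nu_m$ exceeds a fixed positive power of $n$. Let $D$ be
the least multiple of $p(p-1)m_0$ with
\[
 D\ge\max_m s_p(\nu_m)+3(p^2+1)+r.
\]
Put $D_1:=D-1$, and $D_m:=D$ for $m\ge2$. Write $\nu_m=b_m+p^2a_m$ with
$0\le b_m<p^2$. By Lemma~\ref{lem:digits}(1), $a_m$ is a sum of $D_m-b_m$
powers of $p$. Hence $\nu_m$ is a sum of $D_m$ powers of $p$, of which $b_m$
equal $1$ and the others are at least $p^2$. Take these as the numbers $Q_c$
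with $m_c=m$.

Since $E+m_0=O(\Lambda)$, all the hypotheses of
Proposition~\ref{prop:construction} hold for large $n$. In the first case
$E+m_0=O(s_p(n-r))$ and $m_0Q_0\ge n/3$. In the second case
$E+m_0\le(1+o(1))\kappa\Lambda/p$ and $m_0(Q_0-1)\sim n$, and
$\kappa/p=\gamma_p$ by \eqref{eq:gamma}.
\end{proof}

\section{The last ramification jump}\label{sec:jump}

This section is local. Let $I$ be the group of a finite Galois extension of
$K$ with $\sigma:=\sigma(I)>1$, and let $U$ be its last upper jump, so that
$U>\sigma$. Put
\[
 M:=I^U,\qquad q:=|M|,\qquad \bar\sigma:=\sigma(I/M).
\]
Let $p^e$ be the $p$-part of the denominator of $U$. The group $M$ is
elementary abelian and central in $P$ \cite[Chapter IV, \S2]{Serre}.

For $u\le U$ we have $|I^u|=q\,|(I/M)^u|$, and integration gives
$q\sigma=(q-1)U+\bar\sigma$. By \eqref{eq:Zp} there is therefore an integer
$a\ge1$ such that
\begin{equation}\label{eq:a}
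 U-1=\frac{a}{(q-1)p^e},\qquad
 q(\sigma-1)=\frac a{p^e}-(1-\bar\sigma).
\end{equation}

\begin{lemma}\label{lem:adjoint}
One has $\bar\sigma\ge(1-p^{-e})U$. If $U=q/(q-1)$, then
$\bar\sigma\ge U/(2p)$.
\end{lemma}

\begin{proof}
Put $m:=[I:P]$, and regard $P$ as a Galois group over the maximal tame
subextension. This multiplies the positive upper jumps by $m$, so
$\sigma(P/M)=m\bar\sigma$. By Krasner's lemma, the extension with group $P$
descends to a totally ramified Galois extension of a local field $F$ with
finite residue field, with the same filtration.

Let $\rho$ be an irreducible representation of $P$ that is nontrivial on $M$.
Its slope is $s:=mU$. Since $M$ acts by scalars, $\rho\otimes\rho^\vee$
factors through $P/M$. Its character is nonnegative, so \eqref{eq:nonneg}
gives
\begin{equation}\label{eq:ad}
 m\bar\sigma\ge\varsigma(\rho\otimes\rho^\vee).
\end{equation}
The integer $d$ of Proposition~\ref{prop:BHK} is divisible by $p^e$, and the
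first assertion follows.

Suppose that $U=q/(q-1)$. The denominator of $s$ divides both $\dim\rho$ and
$q-1$, so $s$ is an integer, and it is divisible by $p$. Write
$\rho=\theta\otimes\rho'$, where $\theta$ is a character and
$s':=\varsigma(\rho')$ is as small as possible. If $s'\ge s/p$, apply
Proposition~\ref{prop:BHK} to $\rho'$. Together with \eqref{eq:ad}, it gives
$m\bar\sigma\ge s/(2p)$.

If $s'<s/p$, then $\theta$ has slope $s$. View it as a character of
$F^\times$, and let $\pi$ be a uniformizer. For some constant $c$, the
character $\theta$ is nontrivial on $1+c^p\pi^s=(1+c\pi^{s/p})^p$. So
$\theta^p$ has slope at least $s/p>s'$. It follows that all slopes of
$\rho^{\otimes p}=\theta^p\otimes(\rho')^{\otimes p}$ are at least $s/p$.
This representation factors through $P/M$, whose last jump is thus at least
$s/p$. Hence $m\bar\sigma\ge(1-1/p)s/p\ge s/(2p)$ in this case too.
\end{proof}

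\begin{proposition}\label{prop:dichotomy}
Either $U-1\le2p(\sigma-1)$, or all of the following hold:
\begin{enumerate}
\item $U-1\le2q(\sigma-1)$;
\item $1-\bar\sigma\ge1/(2p^e)$;
\item $M$ is a one-dimensional $\F_q$-vector space, and conjugation by $I$
acts on it through the whole group $\F_q^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:adjoint} and \eqref{eq:a} give
\begin{equation}\label{eq:key}
 q(\sigma-1)\ge\frac{a-1}{p^e}+(1-p^{-e})(U-1).
\end{equation}
If $a\ge2$, the right side is at least $a/(2p^e)=(q-1)(U-1)/2$, so
$U-1\le4(\sigma-1)$. If $a=1$ and $e=0$, then $U=q/(q-1)$ and
\[
 \sigma-1=\frac{\bar\sigma}q\ge\frac{U}{2pq}=\frac{U-1}{2p}.
\]

Assume now that $U-1>2p(\sigma-1)$. Then $a=1$ and $e\ge1$, and (1) follows
from \eqref{eq:key}. Furthermore,
\[
 q(\sigma-1)<\frac{q}{2p(q-1)p^e}\le\frac1{2p^e},
\]
which gives (2) by \eqref{eq:a}.

The last lower jump is $b:=|I|(U-\sigma)$. By
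\cite[Chapter IV, Propositions~7 and~9]{Serre}, $M$ embeds in $(k,+)$, and $I$
acts on it by the $b$-th power of a faithful character $I/P\to k^\times$. The
order of this power is the prime-to-$p$ part of the denominator of $b/|I|$.
By \eqref{eq:Zp} this is the prime-to-$p$ part of the denominator of $U$,
namely $q-1$. This proves (3).
\end{proof}

\section{The lower bounds}\label{sec:lower}

We return to the setting of Section~\ref{sec:covers}, and apply the notation
of Section~\ref{sec:jump} to the inertia group. The first step shows that
the second alternative of Proposition~\ref{prop:dichotomy}, with $q$ large,
would force a long run of zeros in $n$.

\begin{lemma}\label{lem:U}
Let $n\to\infty$ in $\cN$, and consider $A_n$-covers of the affine line with
$n\chi=O(\Lambda)$. Then $U-1\le n^{-1+o(1)}$.
\end{lemma}

\begin{proof}
Put $W:=n\chi+2=O(\Lambda)$. Then $\sum_O\delta(O)\le W$ by
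\eqref{eq:budget}, and $\sigma-1=O(\Lambda/n)$ by \eqref{eq:chi2}. We may
assume that (1)--(3) of Proposition~\ref{prop:dichotomy} hold. By (1), it is
enough to prove that $q=n^{o(1)}$.

Suppose first that, on some orbit $O$, the action of $M$ is neither trivial
nor free. The stabilizer in $M$ of a point of $O$ is a nonzero proper
subgroup. The scalars in $\F_q$ preserving it form a proper subfield, so by
(3) it has at least $\sqrt q$ conjugates. These stabilizers are constant on
$P$-orbits, because $M$ is central in $P$. Hence $m_O\ge\sqrt q$. For
$0<u\le U$, no orbit of $I^u$ in $O$ is free, so the integrand defining
$\delta(O)$ is at least $\orb_u(O)/2\ge m_O/2$. Since $U>1$, we obtain
$W\ge\sqrt q/2$, and $q=O(\Lambda^2)$.

Suppose next that $M$ acts trivially or freely on every orbit. If it acts
trivially on $O$, then $\Sw(O)\le|O|\bar\sigma$ by \eqref{eq:nonneg}, and (2)
gives
\[
 \delta(O)\ge|O|(1-\bar\sigma)\ge\frac{|O|}{2p^e}.
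\]
These orbits therefore have total size at most $2Wp^e$. If $M$ acts freely on
$O$, then
\[
 \Sw(O)-\Sw(O/M)=U(q-1)\,\frac{|O|}{q}
\]
is an integer, and so $qp^e$ divides $|O|$. There is at least one such orbit,
since $I$ acts faithfully. Thus
\[
 n=b+c\,qp^e,\qquad 0\le b\le2Wp^e,\quad c\ge1.
\]
The digit of $n$ in position $j$ vanishes whenever $2Wp^e<p^j<qp^e$. As
$n\in\cN$, this forces $\log_p(q/2W)\le\Lambda^{1/2}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\in\cN$, and take an $A_n$-cover of least genus. By
Theorem~\ref{thm:upper}, $n\chi\le(\gamma_p+o(1))\Lambda$, so
Lemma~\ref{lem:U} applies.

Fix $0<\varepsilon<1$ and put $J:=\lfloor(1-\varepsilon)\Lambda\rfloor$. Call
an orbit \emph{small} if $|O|=m_Op^j$ with $j<J$. Since $\sigma>1$ and
$\Sw(O)\le U(|O|-m_O)$, a small orbit satisfies
\[
 \delta(O)\ge m_O-|O|(U-1)=m_O\bigl(1-p^j(U-1)\bigr)=(1-o(1))\,m_O,
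\]
uniformly in $O$. In particular $m_O=O(\Lambda)$, and then
$|O|/|I|\le|O|\chi=o(1)$ by \eqref{eq:chi2}. Keeping only the small orbits in
\eqref{eq:budget}, we get
\[
 n\chi+2\ge(1-o(1))\sum_{O\text{ small}}(m_O+1).
\]
The sizes of the other orbits are divisible by $p^J$. By
Lemma~\ref{lem:digits}(2) and the definition of $\cN$, the last sum is at
least $(\gamma_p-p\varepsilon-o(1))\Lambda$. As $\varepsilon$ is arbitrary,
$n\chi\sim\gamma_p\Lambda$. The theorem follows from \eqref{eq:chi} and
\eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound follows from Theorem~\ref{thm:upper} and \eqref{eq:chi}. For
the lower bound, by \eqref{eq:chi} and \eqref{eq:chi2}, it suffices to show
that every $A_n$-cover of the affine line has $\sigma-1\ge1/(nn_p)$.

If some orbit has $\Sw(O)>|O|$, then \eqref{eq:nonneg} gives
$\sigma\ge1+1/|O|\ge1+1/n$. Otherwise \eqref{eq:neq} shows that every summand
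in \eqref{eq:RH} is at most $-2$. Then $g_1=0$ and there is a single orbit,
with Swan conductor $n-1$. This orbit is wild, so $p\mid n$.

In that case $X\to X/A_{n-1}\cong\PP^1$ is an $A_{n-1}$-cover of the affine
line. Its inertia group $H$ is a point stabilizer in $I$, and \eqref{eq:chi}
gives $\sigma(H)-1=n(\sigma-1)$. Since $p\nmid n-1$, the argument above shows
that $\sigma(H)\ge1+1/|O'|$ for some orbit $O'$ of $H$. The subgroup $HP$ is
normal in $I$, so it preserves every $P$-orbit. These orbits have size $n_p$.
Hence $|O'|\le n_p$, as required.
\end{proof}

\section{Final remarks}

The covers of Section~\ref{sec:construction} are Galois closures of rational
functions. For $n\in\cN$, formula \eqref{eq:budget} shows that this is close
to being forced: the proof of Theorem~\ref{thm:main} gives $g_1=o(\log n)$
for any covers of asymptotically minimal genus.

We have not determined the order of magnitude of $g_p(A_n)$ for every $n$.
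The gap in Theorem~\ref{thm:all} is widest when $n$ is a power of $p$.
Characteristic two is also not covered, since the last step of
Proposition~\ref{prop:construction} would not distinguish $A_n$ from $S_n$.
Proposition~\ref{prop:dichotomy} involves only the inertia group, so it applies
equally to the minimal genus problem for other groups, which remains open in
general.

\end{document}
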